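\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}
\title{A Weyl-von Neumann theorem for weights and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a Radon-Nikodym theorem for two arbitrary normal,
semifinite and faithful (n.s.f.) weights $\ffi$ and $\psi$ on a factor
with separable predual. We determine when an inner conjugate of $\psi$
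is the perturbation of $\ffi$ by a bounded selfadjoint element $k$,
and we compute the infimum of $\|k\|$. It is the distance over which
the spectral projections of the two weights can be matched in the
continuous core. It is also the infimum of the numbers $r$ such that
an inner conjugate of $\psi$ lies between $e^{-r}\ffi$ and $e^r\ffi$.
The same distance formula holds for the cocycles of every flow on a
finite factor, and of every flow whose Connes spectrum is not $\R$. In
particular, every cocycle of a flow with full Connes spectrum on a
II$_1$ factor is cohomologous to a norm differentiable cocycle with
arbitrarily small derivative.
\end{abstract}

\section*{Introduction}

The Radon-Nikodym theorems of Pedersen and Takesaki \cite{PT} and of
Vaes \cite{V} describe a n.s.f. weight $\psi$ on a von Neumann algebra
$\M$ by means of a n.s.f. weight $\ffi$ and one positive operator,
provided that the two modular groups commute. For a general pair one
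only has the Connes cocycle $[D\psi:D\ffi]_t$, which is merely
strongly continuous. The cocycles with a bounded derivative correspond
to Araki's perturbations $\ffi^k$, where $k=k^*\in\M$ (see \cite{A}).
Here $k$ plays the role of the logarithm of the Radon-Nikodym
derivative: if $k$ is in the centralizer of $\ffi$, then
$\ffi^k=\ffi(e^k\,\cdot\,)$.

In this paper we make no commutation assumption, but we allow an inner
automorphism. For any two n.s.f. weights on a factor with separable
predual we compute
\[
\inf\{\,\|k\| \mid \psi(u\,\cdot\,u^*)=\ffi^k
\text{ for some unitary } u\in\M\,\},
\]
and we show that the same number measures how tightly an inner
conjugate of $\psi$ can be enclosed between multiples of $\ffi$. The
answer only involves the comparison of projections in the continuous
core. We obtain it from a theorem on the cocycles of a flow, which
also applies to all flows on finite factors and to all flows whose
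crossed product is not a factor.

For $B(\mathcal H)$ the problem is that of the distance between the
unitary orbits of two selfadjoint operators. It goes back to Weyl and
von Neumann, and for bounded operators it was solved by Azoff and
Davis \cite{AD}. Hiai and Nakamura \cite{HN} studied it inside a von
Neumann algebra. In type III, Connes and Takesaki \cite[II.4]{CT}
obtained uniform approximation results for weights of infinite
multiplicity. For states, the transitivity theorem of Connes and
St\o rmer \cite{CS} and the distance formula of Haagerup and St\o rmer
\cite{HS} concern the much weaker norm of the predual. The closest work
is the recent preprint \cite{Pre}, which passes, for faithful normal
states, from closeness of unitary orbits in norm to closeness in
order. So we do not claim as new the case of two states at distance
zero, which includes two states on a III$_1$ factor. Our contribution
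is the exact distance for all weights, finite or not, together with
the theorem for flows that are not modular. The proof does not use
\cite{CS}, \cite{HS} or \cite{Pre}.

The main difficulty is that averaging makes an element almost
invariant in norm but destroys unitarity. We get around this by
solving a Riccati equation in $\M$ and taking boundary values in a
spectral parameter. This device is modelled on the Weyl functions of
Kotani theory (see \cite{KS}).

Throughout, $\M$ is a factor with separable predual and $\alpha$ is a
flow on $\M$, that is, a continuous action of $\R$. We put
$\N=\M\rtimes_\alpha\R$ and write $\theta$ for the dual action, whose
fixed point algebra is $\M$. Our reference for crossed products and
weights is \cite{T}. A \emph{generator on} a projection $p\in\M$ is a
selfadjoint operator $H$ affiliated with $p\N p$ such that
$\theta_s(H)=H-s$ for all $s\in\R$. When $p$ is not mentioned it is
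$1$. If $(\lambda_t)$ are the canonical unitaries of $\N$, the formula
$e^{itH}=c_t\lambda_t$ identifies the generators with the
$\alpha$-cocycles $(c_t)$. If $\alpha$ is a modular group, $\N$ is the
core of $\M$. The generators are then the operators
$H_\ffi=\log h_\ffi$, where $h_\ffi$ is the density of the dual of a
n.s.f. weight $\ffi$ with respect to the canonical trace. The weight
$\ffi^k$ is defined by $H_{\ffi^k}=H_\ffi+k$.

For generators $H$ on $p$ and $K$ on $q$, and for $x\in q\M p$, put
\[
\sigma_t(x)=e^{itK}xe^{-itH}\in q\M p,\qquad
L(x)=\sup_{t\neq0}\frac{\|\sigma_t(x)-x\|}{|t|}.
\]
On $p\M p$ we use the same symbols for the pair $(H,H)$, and on
$q\M q$ for $(K,K)$. Let $\delta$ be the $\sigma$-weak generator of
$\sigma$. Then $L(x)<\infty$ exactly when $x$ is in the domain of
$\delta$. In that case $\|\delta(x)\|=L(x)$ and $\delta(x)=i(Kx-xH)$
on the domain of $H$ (see \cite[3.1.23 and 3.2.55]{BR}). We define
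\[
d(H,K)=\inf\{L(u)\mid u^*u=p,\ uu^*=q\}\in[0,\infty].
\]
For such a $u\in\M$ with $L(u)<\infty$ we have $u^*Ku=H+k$, with
$k\in p\M p$ and $\|k\|=L(u)$. Finally, write $I_r=I+[-r,r]$ and let
$\rho(H,K)$ be the infimum of all $r\geq0$ such that
\[
1_I(H)\precsim 1_{I_r}(K)\quad\text{and}\quad
1_I(K)\precsim 1_{I_r}(H)\quad\text{in }\N
\]
for every compact interval $I$. Our aim is the equality $d=\rho$.

In Section 1 we construct almost invariant elements of a definite
size. Section 2 treats the Riccati equation, and in Section 3 we use
it to replace these elements by partial isometries. We compute $d$ in
Section 4 when $\N$ is a factor and in Section 5 when it is not. The
main theorems are collected in Section 6.

\section{The construction of almost invariant elements}

One inequality holds for every flow.

\begin{lemma}\label{easy}
We have $\rho(H,K)\leq d(H,K)$.
\end{lemma}
\begin{proof}
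We may suppose $K=H+k$ with $\|k\|\leq r$. Let $I=[s-l,s+l]$. A unit
vector $\xi$ in the range of $1_I(H)$ satisfies
$\|(K-s)\xi\|\leq l+r$, so $1_{I_r}(K)\xi\neq0$. Hence
$1_I(H)\precsim1_{I_r}(K)$. The other comparison follows by symmetry.
\end{proof}

From here until the end of Section 4 we assume that $\N$ is a factor
and that one of the following holds.
\begin{itemize}
\item \emph{The modular case}: $\alpha$ is a modular group, so $\M$ is
of type III$_1$. We put $\beta=1$. For a generator $H$ on $p$, let
$\ffi_H$ be the n.s.f. weight on $p\M p$ with density $e^H$.
\item \emph{The finite case}: $\M$ is finite. We put $\beta=0$, and
$\ffi_H$ is the restriction to $p\M p$ of the trace of $\M$.
\end{itemize}
In both cases $\ffi_H$ is invariant under $\sigma$. We call
$m(H)=\ffi_H(p)$ the \emph{mass} of $H$. The canonical trace $\tau$ of
$\N$ satisfies
\begin{equation}\label{trace}
\tau(1_I(H))=m(H)\int_I e^{-\beta s}\,ds .
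\end{equation}
In the modular case, taking $I=[0,n]$ and letting $n\to\infty$, we get
\begin{equation}\label{mass}
\rho(H,K)\leq r\quad\Longrightarrow\quad
e^{-r}m(H)\leq m(K)\leq e^{r}m(H).
\end{equation}
This applies in particular when $K=H+k$ and $\|k\|\leq r$.

Put $c_0=384^{-2}$. All that matters is that it does not depend on
$H$, $K$ or $\gamma$ below.

\begin{prop}\label{soft}
Let $H$ and $K$ be generators on $p$ and $q$, with $0<m(H)<\infty$ and
$m(H)\leq m(K)$. Put $\ffi=\ffi_H/m(H)$. For every $\gamma>0$ there is
a $w\in q\M p$ such that
\[
\|w\|\leq\tfrac12,\qquad L(w)\leq2\gamma,\qquad \ffi(w^*w)\geq c_0 .
\]
\end{prop}
\begin{proof}
Let $I=[0,\gamma]$. By (\ref{trace}) there is a $v\in\N$ with
$v^*v=1_I(H)$ and $vv^*\leq1_I(K)$. Then
$\int\theta_s(v^*v)\,ds=\gamma p$ and
$\int\theta_s(vv^*)\,ds\leq\gamma q$. By the Cauchy-Schwarz inequality
\[
x_t=\frac1{\sqrt{2\pi}}\int e^{ist}\theta_s(v)\,ds\;e^{-itH}
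\]
exists as a weak integral and is bounded in $t$. It is
$\theta$-invariant, so $x_t\in q\M p$. Since
$\theta_s(v)=1_{I+s}(K)\theta_s(v)1_{I+s}(H)$, the Arveson spectrum of
$x_t$ for $\sigma$ lies in $[-\gamma,\gamma]$. The Plancherel theorem
gives
\[
\int\sigma_{-t}(x_t^*x_t)\,dt=\gamma p,\qquad
\int x_tx_t^*\,dt\leq\gamma q .
\]
Choose $T$ with $\int_{-T}^T\ffi(x_t^*x_t)\,dt>\gamma/2$. On the
square $[-T,T]^2$ put $Y(s,t)=(2T\gamma)^{-1/2}\sigma_s(x_t)$. Then
\[
\iint Y^*Y\leq\frac1{2T\gamma}\int_{-2T}^{2T}\sigma_s(\gamma p)\,ds=2p,
\qquad \iint YY^*\leq q,\qquad \ffi\Bigl(\iint Y^*Y\Bigr)>\frac12 .
\]
Expand $Y$ in an orthonormal basis of $L^2([-T,T]^2)$ and keep
finitely many coefficients. This gives $y_1,\dots,y_n\in q\M p$ with
spectrum in $[-\gamma,\gamma]$ such that $\sum y_jy_j^*\leq q$, while
$b=\sum y_j^*y_j$ satisfies $b\leq2p$ and $\ffi(b)\geq1/2$.

Let $y=\sum\zeta_jy_j$, where the $\zeta_j$ are independent and
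uniformly distributed on the unit circle. The mean of $y^*y$ is $b$
and the mean of $(y^*y)^2$ is
\[
b^2+\sum_{j\neq l}y_j^*y_ly_l^*y_j\leq3b .
\]
So for some choice of the $\zeta_j$ we have
$\ffi(y^*y)\geq\frac14+\frac16\ffi((y^*y)^2)$. Write
$\|y\|_\ffi=\ffi(y^*y)^{1/2}$. Because
$\ffi(y^*y)^2\leq\ffi((y^*y)^2)$, it follows that
$\|y\|_\ffi\geq1/2$ and $\ffi((y^*y)^2)\leq36$. The element
$y'=y\,1_{[0,48]}(|y|)$ therefore satisfies $\|y'\|\leq48$ and
$\|y-y'\|_\ffi\leq1/8$.

Put $A=2\gamma\int_0^{1/(2\gamma)}\sigma_t\,dt$. The group $\sigma$ is
unitary for $\|\cdot\|_\ffi$, so the spectral theorem gives
$\|\sigma_t(y)-y\|_\ffi\leq\gamma|t|\,\|y\|_\ffi$. Hence
$\|A(y)\|_\ffi\geq3/8$ and $\|A(y')\|_\ffi\geq1/4$. Also
$L(A(y'))\leq4\gamma\|y'\|$. We can take $w=A(y')/96$.
\end{proof}

\section{A Riccati equation}

We fix generators $H$ on $p$ and $K$ on $q$, and an element
$x\in q\M p$. For $\re z\geq0$ we consider the equation
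\begin{equation}\label{ric}
\delta(u)+zu=x-ux^*u,\qquad u\in q\M p .
\end{equation}
We will use the Earle-Hamilton theorem \cite{EH}: a holomorphic map
from the open unit ball of a complex Banach space into a ball around
$0$ of radius less than $1$ has a unique fixed point, and all its
orbits converge to that point.

\begin{lemma}\label{inside}
For $\re z>0$, equation (\ref{ric}) has a unique solution $u(z)$ with
$\|u(z)\|<1$. It depends holomorphically on $z$.
\end{lemma}
\begin{proof}
For $\|u_0\|<1$ consider the differential equation
\[
U'=\sigma_t(x)-zU-U\sigma_t(x)^*U,\qquad U(0)=u_0,
\]
with derivatives in the strong* topology. Picard iteration gives a
unique local solution, holomorphic in $(u_0,z)$. Put $a(t)=p-U^*U$ and
$B(t)=\sigma_t(x)^*U+(\re z)p$. A direct computation gives
\[
a'=2(\re z)p-B^*a-aB .
\]
Define invertible elements $G(s,t)\in p\M p$ by $G(s,s)=p$ and
$\partial_tG(s,t)=-G(s,t)B(t)$. Then
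\begin{equation}\label{var}
a(t)=G(0,t)^*a(0)G(0,t)+2\re z\int_0^tG(s,t)^*G(s,t)\,ds .
\end{equation}
So $\|U(t)\|<1$ for $t\geq0$, and the solution exists for all
$t\geq0$. As $\|B\|\leq\|x\|+\re z$, formula (\ref{var}) also bounds
$a(1)$ from below by a strictly positive constant independent of
$u_0$.

The maps $\Phi_t(u_0)=\sigma_{-t}(U(t))$ form a semigroup of
holomorphic maps of the open unit ball, and the Earle-Hamilton theorem
applies to $\Phi_1$. Its unique fixed point is fixed by every
$\Phi_t$, because $\Phi_t$ commutes with $\Phi_1$. The common fixed
points of the $\Phi_t$ are exactly the solutions of (\ref{ric}) in the
open unit ball. Finally $u(z)=\lim_n\Phi_1^n(0)$ is a bounded
pointwise limit of holomorphic functions of $z$.
\end{proof}

By Fatou's theorem for bounded holomorphic operator functions on a
separable Hilbert space \cite[V.2]{SF}, the strong* limit
$u(iE)=\lim_{\eta\downarrow0}u(\eta+iE)$ exists for almost all
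$E\in\R$. Moreover, in the $\sigma$-weak sense,
\begin{equation}\label{poisson}
u(\eps)=\int u(iE)\,\frac{\eps\,dE}{\pi(\eps^2+E^2)}
\qquad\text{for all }\eps>0 .
\end{equation}
The point of passing to the boundary is that the integral term in
(\ref{var}) disappears.

\begin{lemma}\label{boundary}
Let $u=u(iE)$ be such a boundary value. Put $R=x^*u$ and $a=p-u^*u$,
and let $f$ be the support of $a$. Then
\[
\delta(a)=-R^*a-aR\qquad\text{and}\qquad L(f)\leq\|x\| .
\]
Further, $v=u(p-f)$ is a partial isometry with $v^*v=p-f$ and
$L(v)\leq3\|x\|+|E|$.
\end{lemma}
\begin{proof}
The integrated form of (\ref{ric}) passes to bounded strong* limits.
So $u$ is a contraction which solves (\ref{ric}) for $z=iE$. This
gives $L(u)\leq2\|x\|+|E|$ and the formula for $\delta(a)$. As in
(\ref{var}) we get $\sigma_t(a)=G_t^*aG_t$ for $t\geq0$, with
$\|G_t^{\pm1}-p\|\leq e^{t\|x\|}-1$. Thus $G_t^*$ maps the range of
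$f$ onto the range of $\sigma_t(f)$, so that
$\|\sigma_t(f)-f\|\leq t\|x\|+O(t^2)$. The left hand side is
subadditive in $t$, hence $L(f)\leq\|x\|$. The last statement follows
from $a(p-f)=0$.
\end{proof}

\section{The size of the partial isometry}

So far nothing prevents $v$ from being zero. This is where we use the
trace property or the KMS condition.

\begin{lemma}\label{conserve}
In the setting of Lemma~\ref{boundary}, suppose $\|x\|\leq1$ and
$0<m(H)<\infty$. Put $\ffi=\ffi_H/m(H)$. Then
$|\re\ffi(fR)|\leq2\|x\|^2$.
\end{lemma}
\begin{proof}
Put $f_n=1_{[1/n,\infty)}(a)$ and $b_n=f_na^{-1}$.

In the finite case we have
$(j+1)\ffi(a^j\delta(a))=\ffi(\delta(a^{j+1}))=0$ for all $j\geq0$.
Hence $\ffi(g(a)\delta(a))=0$ for every bounded Borel function $g$.
Taking $g(a)=b_n$ we find $\re\ffi(f_nR)=0$, and we let $n\to\infty$.

In the modular case we work in the Haagerup $L^p$-spaces of $p\M p$,
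with their H\"older inequality and their tracial functional $\tr$ on
$L^1$ (see \cite{Te}). Let $h\in L^1$ be the density of $\ffi$. If
$y\in p\M p$ satisfies $L(y)<\infty$ and $0<s\leq1$, then
\begin{equation}\label{duhamel}
h^sy-yh^s=-i\int_0^sh^t\,\delta(y)\,h^{s-t}\,dt\qquad\text{in }L^{1/s}.
\end{equation}
For entire analytic $y$ this follows by differentiating
$h^tyh^{s-t}=\sigma_{-it}(y)h^s$ in $t$. The general case follows by
Gaussian regularization.

Put $k=iR$ and define $F(s)=\sum_{j\geq0}F_j(s)\in L^{1/s}$ by
\begin{equation}\label{dyson}
F_0(s)=h^s,\qquad F_{j+1}(s)=\int_0^sh^t\,k\,F_j(s-t)\,dt .
\end{equation}
The norm of $F_j(s)$ is at most $(s\|k\|)^j/j!$, and $F(s)^*$ is the
same series with $k^*$ in place of $k$. Apply (\ref{duhamel}) to $a$
in the identity $F(s)=h^s+\int_0^sh^tkF(s-t)\,dt$. We obtain
\[
aF(s)=h^sa+\int_0^sh^t\bigl(ak+i\delta(a)\bigr)F(s-t)\,dt
=h^sa+\int_0^sh^t\,k^*\,aF(s-t)\,dt .
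\]
The function $F(s)^*a$ solves the same Volterra equation. Therefore
$aF(1)=F(1)^*a$, and
\[
\tr(f_nF(1))=\tr(b_naF(1))=\tr(b_nF(1)^*a)=\tr(f_nF(1)^*).
\]
So $\tr(fF(1))$ is real. The terms with $j\geq2$ have total norm at
most $\|x\|^2$, and taking imaginary parts gives
\[
\Bigl|\re\int_0^1\tr(fh^tRh^{1-t})\,dt\Bigr|\leq\|x\|^2 .
\]
By (\ref{duhamel}) applied to $f$, the integrand differs from
$\tr(h^tfRh^{1-t})=\ffi(fR)$ by at most $L(f)\|R\|\leq\|x\|^2$.
\end{proof}

\begin{prop}\label{hard}
Let $H$, $K$ and $\ffi$ be as in Proposition~\ref{soft}. There are
partial isometries $v\in q\M p$ with $L(v)$ arbitrarily small and
$\ffi(v^*v)\geq c_0^2/16$.
\end{prop}
\begin{proof}
Let $0<\eps\leq c_0/8$. Take $w$ from Proposition~\ref{soft} with
$L(w)\leq c_0\eps/4$. The real linear map $x\mapsto wx^*w$ has norm at
most $1/4$. So there is a unique $x\in q\M p$ with
\[
x-wx^*w=\eps w+\delta(w),
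\]
and it satisfies $\|x-\eps w(p-w^*w)^{-1}\|\leq\frac43L(w)$. It
follows that $\|x\|\leq\eps$ and
$\re\ffi(x^*w)\geq\frac34c_0\eps$.

Consider equation (\ref{ric}) for this $x$. By uniqueness,
$u(\eps)=w$. The probability measure in (\ref{poisson}) gives mass
less than $c_0/4$ to the set $|E|>4\eps/c_0$. Hence there is a
boundary value $u(iE)$ with $|E|\leq4\eps/c_0$ such that $R=x^*u(iE)$
satisfies $\re\ffi(R)\geq c_0\eps/2$. Let $f$ and $v$ be as in
Lemma~\ref{boundary}. Then $L(v)\leq(3+4/c_0)\eps$, and by
Lemma~\ref{conserve}
\[
\eps\,\ffi(p-f)^{1/2}\geq\re\ffi((p-f)R)
\geq\frac{c_0\eps}2-2\eps^2\geq\frac{c_0\eps}4 . \qedhere
\]
\end{proof}

Direct sums of generators are always taken along projections of $\M$.
We write $H\cong K$ when a partial isometry of $\M$ carries $H$ onto
$K$. Put $c=c_0^2/32$.

\begin{cor}\label{split}
Let $H$ and $K$ be as in Proposition~\ref{soft} and let $\eps>0$.
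There are selfadjoint elements $k\in p\M p$ and $k'\in q\M q$ of norm
at most $\eps$ such that
\[
H+k=H_1\oplus H_2,\quad K+k'=K_1\oplus K_2,\quad H_1\cong K_1,\quad
m(H_1)\geq c\,m(H).
\]
\end{cor}
\begin{proof}
Take $v$ as above with $L(v)\leq\eta$, and put $g=v^*v$. The element
$k=-[[H,g],g]$ has norm $L(g)\leq2\eta$, and $H+k$ commutes with $g$.
Perturb $K$ in the same way so that it commutes with $vv^*$. Let $H_1$
and $K_1$ be the parts on $g$ and $vv^*$. For these generators
$L(v)\leq5\eta$, so a further perturbation of $K_1$ of norm at most
$5\eta$ makes it equal to $vH_1v^*$.

In the finite case $m(H_1)=\ffi_H(g)$. In the modular case
$m(H_1)=m(H)\ffi^k(g)$. By \cite{A}, the density of $\ffi^k$ is the
sum $F(1)$ of the series (\ref{dyson}) for this $k$, so
$\|\ffi^k-\ffi\|\leq e^{2\eta}-1$. It suffices to take $\eta$ small.
\end{proof}

\section{The distance when $\N$ is a factor}

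\begin{prop}\label{finite}
Let $H$ and $K$ be generators on $p$ and $q$ with
$0<m(H)=m(K)<\infty$. Then $d(H,K)=0$.
\end{prop}
\begin{proof}
Let $m$ be the common mass. We claim that after arbitrarily small
perturbations we can write $H=H_1\oplus H_2$ and $K=K_1\oplus K_2$,
with
\[
H_1\cong K_1\qquad\text{and}\qquad m(H_2)=m(K_2)\leq(1-c^2/4)\,m .
\]
In the finite case this follows from Corollary~\ref{split}.

In the modular case, first apply that corollary to the pair
$(H-\log2,H)$. It splits off from a perturbation of $H$ a summand $H'$
whose mass lies between $cm/2$ and $e^\eps m/2$. Next apply it to
$(H',K)$. We get summands $H_1\cong K_1$ of perturbations of $H$ and
$K$, with mass $m_1$ between $c^2m/2$ and $e^{2\eps}m/2$. By
(\ref{mass}), both complements have mass $m-m_1+O(\eps m)$. For small
$\eps$ this lies between $m/3$ and $(1-c^2/4)m$. So we can make the two
masses equal by adding a scalar of order $\eps$ to $K_2$. This proves
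the claim.

Now fix $\eps>0$ and apply the claim repeatedly to the remaining pair
$(H_2,K_2)$, with perturbations of norm at most $2^{-n}\eps$ in step
$n\geq1$. We stop if nothing remains. Let $k$ and $k'$ be the sums of
the perturbations. Later steps do not affect the summands already
matched. After step $n$, the unmatched parts of $H+k$ and $K+k'$ have
mass at most $e^\eps(1-c^2/4)^nm$. Since $\ffi_{H+k}$ and
$\ffi_{K+k'}$ are faithful, the corresponding projections decrease to
$0$. Summing the partial isometries we get $H+k\cong K+k'$. Hence
$d(H,K)\leq2\eps$.
\end{proof}

Infinite mass only occurs in the modular case. There all nonzero
projections of $\M$ are equivalent, so countable direct sums of
arbitrary generators make sense up to $\cong$. We write $H^\infty$ for
$H\oplus H\oplus\cdots$. The next lemma is due to Connes and Takesaki
\cite[II.4]{CT}.

\begin{lemma}\label{CT}
In the modular case, $d(H^\infty,K^\infty)=0$ for all generators $H$
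and $K$.
\end{lemma}
\begin{proof}
Let $P$ be multiplication by the variable on $L^2(\R)$. By
\cite[II.1]{CT}, the dominant weight
$\ffi_H\otimes\Tr(e^P\,\cdot\,)\otimes\Tr$ on
$\M\otimes B(L^2(\R))\otimes B(\ell^2)$ is independent of $H$ up to an
inner automorphism, and its centralizer is the factor
$\N\otimes B(\ell^2)$. In this centralizer the infinite projection
$1\otimes1_{[0,\eps]}(P)\otimes1$ is equivalent to $1$. The generator
of the reduced weight is a perturbation of $H^\infty$ of norm $\eps$.
\end{proof}

\begin{prop}\label{infinite}
If $m(H)=m(K)=\infty$, then $d(H,K)=0$.
\end{prop}
\begin{proof}
Fix a generator $H_0$ of mass $1$. It is enough to prove
$d(K,H_0^\infty)=0$. Corollary~\ref{split}, applied to
$(H_0+\log(2/c),K)$, splits off from a small perturbation of $K$ a
summand of finite mass at least $2$. The complement still has infinite
mass by (\ref{mass}). Repeating this with summable perturbations, we
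find $k$ of norm at most $\eps$ such that $K+k$ has orthogonal
summands $K_1,K_2,\dots$ with $2\leq m(K_n)<\infty$.

By Proposition~\ref{finite}, each $K_n$ is at distance $0$ from the
direct sum of $H_0$ and a generator of mass $m(K_n)-1$. So
$d(K,H_0^\infty\oplus K')\leq\eps$ for some generator $K'$. By
Lemma~\ref{CT}, $H_0^\infty\oplus K'$ is at distance $0$ from
${K'}^\infty\oplus K'\cong{K'}^\infty$, and hence from $H_0^\infty$.
\end{proof}

\section{The distance when $\N$ is not a factor}

In this section the flow $\alpha$ is arbitrary. A nontrivial centre of
$\N$ allows us to make the spectrum discrete, as for the lacunary
weights in \cite{CT}. What remains is a marriage problem, as in
\cite{AD}, which now has to be solved equivariantly. The formula for
$S_n$ below is borrowed from queueing theory \cite{L}.

\begin{lemma}\label{match}
Let $(z_n)_{n\in\Z}$ be strictly increasing and unbounded in both
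directions, and let $r\geq0$. Call $n$ and $m$ adjacent when
$|z_n-z_m|\leq r$. Let $a,b:\Z\to[0,\infty]$. Suppose that the sum of
$a$ over any finite set is at most the sum of $b$ over the indices
adjacent to that set, and that the same holds with $a$ and $b$
interchanged.

Then there is a matrix $(c_{nm})$ with entries in $[0,\infty]$,
supported on adjacent pairs, with row sums $a_n$ and column sums
$b_m$. It is given by a Borel rule which only uses $a$, $b$ and the
adjacency relation. The rule commutes with shifts of the index and
with multiplication by positive scalars. If $a$ and $b$ take values in
$\{0,1,\dots,\infty\}$, so does $c$.
\end{lemma}
\begin{proof}
Let $n^-$ and $n^+$ be the first and last index adjacent to $n$. Call
row $n$ \emph{bound} if no adjacent $m$ has $b_m=\infty$. A bound row
has $a_n<\infty$. Put $a'_n=a_n$ for bound rows and $a'_n=0$
otherwise. Bound columns are defined symmetrically.

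Choose numbers $B_m$ such that $B_m-B_{m-1}$ equals $b_m$ if $b_m$ is
finite and $0$ otherwise. Represent column $m$ by the interval
$(B_{m-1},B_m]$. Represent the rows in the same way on a second line.
Put
\[
S_n=\sup_{l\leq n}\,\bigl(B_{l^--1}+a'_l+\dots+a'_{n-1}\bigr).
\]
Then $S_n\geq B_{n^--1}$ and $S_{n+1}\geq S_n+a'_n$. The hypothesis,
applied to the bound rows between $l$ and $n$, gives
$S_n+a'_n\leq B_{n^+}$. So translating each bound row $n$ onto
$(S_n,S_n+a'_n]$ defines an injection $F$ from the bound rows into
adjacent columns. In the same way we get an injection $G$ from the
bound columns into adjacent rows.

Let $C$ be the set of column points which can be reached, in zero or
more steps of the partial map $FG$, from a column point outside the
range of $F$. Use $G$ on $C\cap\operatorname{dom}G$ and use $F$ on
$\operatorname{dom}F\setminus G(C)$. As in the Schr\"oder-Bernstein
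theorem, this is a partial bijection which covers all bound rows and
all bound columns. It preserves Lebesgue measure.

If $a_n$ and $b_m$ are finite, let $c_{nm}$ be the measure of the part
of row $n$ matched with column $m$. Assign the unmatched measure of a
finite row to its first adjacent infinite column, and treat the finite
columns symmetrically. Put $c_{nm}=\infty$ for adjacent pairs with
$a_n=b_m=\infty$, and let all other entries be $0$. Every infinite row
is adjacent to an infinite column and conversely, so the sums are
correct. The other properties are clear from the construction.
\end{proof}

We need a standard description of a commutant. Let $H$ be a generator
and let $\M_H$ be the algebra of elements of $\M$ commuting with $H$.
Then
\begin{equation}\label{comm}
\N\cap\{e^{itH}\mid t\in\R\}'=\M_H\otimes L^\infty(\R),
\end{equation}
where $\theta$ acts by translation on the second factor. Indeed, $\N$
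is the crossed product for the flow $\operatorname{Ad}e^{itH}$. So it
is the fixed point algebra in $\M\otimes B(L^2(\R))$ of the tensor
product of this flow with conjugation by translations, and the
$e^{itH}$ generate the maximal abelian algebra of translations in the
second factor.

\begin{prop}\label{centre}
Suppose $\N$ is not a factor. Let $H$ and $K$ be generators with
$\rho(H,K)<r$ and let $\eps>0$. There are selfadjoint elements
$k_1\in\M_H$, $k_2\in\M_K$ and $k\in\M_{H+k_1}$ such that
\[
\|k_1\|,\|k_2\|\leq\eps,\qquad\|k\|\leq r+\eps,\qquad
H+k_1+k\cong K+k_2 .
\]
\end{prop}
\begin{proof}
Write the centre of $\N$ as $L^\infty(X,\mu)$, with
$(\theta_sg)(x)=g(s\cdot x)$. This flow is ergodic and nontrivial. So
it is either transitive, or built under a ceiling function which is
bounded away from zero \cite[XII.3]{T}. After discarding a null set and
subdividing, we find a Borel set $X_0$ such that
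$\Lambda(x)=\{s\mid s\cdot x\in X_0\}$ is unbounded in both
directions, with gaps at most $\eps$ and uniformly bounded away from
zero. Enumerate $\Lambda(x)$ increasingly as $(z_n(x))_{n\in\Z}$, with
$z_0\leq0<z_1$. There is an integer valued function $l(s,x)$ such that
\begin{equation}\label{shift}
z_n(s\cdot x)=z_{n+l(s,x)}(x)-s\qquad\text{for all }n .
\end{equation}

We first round the generators down to $\Lambda$. Using the joint
functional calculus of $H$ and the centre, let $p_n$ be the projection
where $z_n\leq H<z_{n+1}$. Put $H'=\sum z_np_n$. By (\ref{shift}),
$\theta_s(p_n)$ equals $p_{n+l}$ over the set where $l(s,\cdot)=l$. So
$H'$ is a generator, and $k_1=H'-H$ lies in $\M_H$ and has norm at
most $\eps$. In the same way we get $K'=K+k_2=\sum z_nq_n$. The
comparisons defining $\rho$ hold for $H'$ and $K'$ with radius
$r'=r+\eps$.

By ergodicity $\N$ is of type I, of type II or of type III. For a
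projection $g\in\N$ we define its dimension $D(g):X\to[0,\infty]$ as
follows. In the first two cases we fix a n.s.f. trace $\tau$ and
require $\tau(yg)=\int yD(g)\,d\mu$ for all central $y\geq0$. In the
third case $D(g)$ is $\infty$ on the central support of $g$ and $0$
elsewhere. Projections are equivalent exactly when their dimensions
agree. Also $D(\theta_s(g))=\kappa_s\,\theta_s(D(g))$ for a function
$\kappa_s:X\to(0,\infty)$ which does not depend on $g$.

Put $a_n=D(p_n)$ and $b_n=D(q_n)$. Outside a null set we have
\[
\sum_{z_n\in I}a_n\leq\sum_{z_m\in I_{r'}}b_m
\]
for all compact intervals $I$ with rational endpoints, and
symmetrically. Since $\Lambda(x)$ is discrete, this extends to all
compact intervals. For a finite set $S\subset\Z$, we split
$\bigcup_{n\in S}[z_n-r',z_n+r']$ into its components and add the
corresponding inequalities. This gives the hypothesis of
Lemma~\ref{match} with radius $r'$.

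Let $c_{nm}$ be the measurable functions provided by that lemma. We
can write $p_n=\sum_mp_{nm}$ with $D(p_{nm})=c_{nm}$. In type I this
uses that the rule preserves integrality. Put $f_j=\sum_np_{n,n+j}$.
Only finitely many $f_j$ are nonzero, and they form a partition of
unity in the commutant of $H'$, which by (\ref{comm}) is
\[
\mathcal A=\bigoplus_np_n\N p_n=\M_{H'}\otimes L^\infty(\R).
\]
The rule commutes with shifts and scalings. Therefore $p_nf_j$ and
$p_n\theta_s(f_j)$ have the same dimension, so
$\theta_s(f_j)\sim f_j$ in $\mathcal A$ for all $s$ and $j$.

View $f_j$ as a function from $\R$ to $\M_{H'}$. By measurable
selection, equivalence in $\mathcal A$ is the same as equivalence
almost everywhere. Fubini's theorem now gives a $t_0$ such that the
$f_j(t_0)$ form a partition of unity and $f_j(t)\sim f_j(t_0)$ for all
$j$ and almost all $t$. Replace $f_j$ by the constant function
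$f_j(t_0)$. Then $f_j\in\M_{H'}$, and still $D(p_nf_j)=c_{n,n+j}$.

By (\ref{shift}) the element $\sum_n(z_{n+j}-z_n)p_n$ is
$\theta$-invariant. So
\[
k=\sum_{j,n}(z_{n+j}-z_n)\,p_nf_j
\]
belongs to $\M_{H'}$. Its norm is at most $r'$, because $c_{nm}$
vanishes where $|z_n-z_m|>r'$. We have $H'+k=\sum_mz_mq'_m$, where
$q'_m=\sum_np_nf_{m-n}$ has dimension $b_m$. Hence $H'+k$ and $K'$ are
conjugate by a unitary of $\N$.

Finally apply (\ref{comm}) to the generator $(H'+k)\oplus K'$ for
$M_2(\M)$. Its commutant has the form $\mathcal B\otimes L^\infty(\R)$
with $\mathcal B\subset M_2(\M)$. The two diagonal matrix units lie in
$\mathcal B$ and are equivalent in this commutant. So they are
equivalent in $\mathcal B$, which says that $H'+k\cong K'$.
\end{proof}

\section{The distance formula and the Radon-Nikodym theorem}

\begin{thm}\label{main}
Let $\alpha$ be a flow on a factor $\M$ with separable predual.
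Suppose that $\alpha$ is a modular group, or that $\M$ is finite, or
that $\M\rtimes_\alpha\R$ is not a factor. Then
\[
d(H,K)=\rho(H,K)\qquad\text{for all generators $H$ and $K$.}
\]
\end{thm}
\begin{proof}
By Lemma~\ref{easy} we may assume $\rho(H,K)<\infty$, and we have to
prove $d\leq\rho$. If $\N$ is not a factor, use
Proposition~\ref{centre}. Suppose $\N$ is a factor. In the finite case
the masses are equal, so $d=0$ by Proposition~\ref{finite}. In the
modular case, (\ref{mass}) gives a real number $s$ with
$|s|\leq\rho(H,K)$ and $m(K)=m(H+s)$. Then $d(H+s,K)=0$ by
Proposition~\ref{finite} or~\ref{infinite}.
\end{proof}

We do not know whether the formula holds for all the remaining flows
on infinite factors.

For a flow on a factor, the crossed product is a factor exactly when
the Connes spectrum is $\R$ \cite[III.3]{CT}. So the finite case gives
the following.

\begin{cor}
Let $\alpha$ be a flow with Connes spectrum $\R$ on a II$_1$ factor
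$\M$ with separable predual. For every $\alpha$-cocycle $(c_t)$ and
every $\eps>0$ there is a unitary $u\in\M$ such that
\[
\|u^*c_t\,\alpha_t(u)-1\|\leq\eps|t|\qquad\text{for all }t\in\R,
\]
and such that $t\mapsto u^*c_t\,\alpha_t(u)$ is norm differentiable.
Thus every flow which is cocycle conjugate to $\alpha$ is conjugate to
a perturbation of $\alpha$ by an inner derivation of arbitrarily small
norm.
\end{cor}
\begin{proof}
Let $e^{itH}=\lambda_t$ and $e^{itK}=c_t\lambda_t$. Then
$u^*c_t\alpha_t(u)=u^*\sigma_t(u)$ and $d(H,K)=0$. Apply the following
lemma.
\end{proof}

\begin{lemma}\label{smooth}
If $d(H,K)=0$ and $\eps>0$, there is a unitary $u$ with
$L(u)\leq\eps$ such that $t\mapsto\sigma_t(u)$ extends analytically to
the strip $|\operatorname{Im}z|\leq1/2$, with norm at most $1+\eps$.
\end{lemma}
\begin{proof}
Take a unitary $v$ with $L(v)\leq\eta<1/3$ and put
$y=\pi^{-1/2}\int e^{-t^2}\sigma_t(v)\,dt$. This element is entire
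analytic and invertible, and $L(y)\leq\eta$. On the strip we have
\[
\|\sigma_z(y)-\sigma_{\re z}(v)\|\leq e^{1/4}\pi^{-1/2}\eta\leq\eta ,
\]
and so $\|\sigma_z(y^*y)-1\|\leq3\eta$. Put $u=y(y^*y)^{-1/2}$. The
binomial series shows that $u$ is analytic on the strip, with
$\|\sigma_z(u)\|\leq(1+\eta)(1-3\eta)^{-1/2}$ and $L(u)=O(\eta)$.
\end{proof}

We now come to weights. For a unitary $u$ we write
$\psi_u=\psi(u\,\cdot\,u^*)$.

\begin{thm}\label{RN}
Let $\ffi$ and $\psi$ be n.s.f. weights on a factor $\M$ with
separable predual, and let $r\geq0$. The following conditions are
equivalent.
\begin{enumerate}
\item $\rho(H_\ffi,H_\psi)\leq r$.
\item For every $r'>r$ there are a unitary $u\in\M$ and a selfadjoint
$k\in\M$ with $\|k\|\leq r'$ and $\psi_u=\ffi^k$.
\item For every $r'>r$ there is a unitary $u\in\M$ with
$e^{-r'}\ffi\leq\psi_u\leq e^{r'}\ffi$.
\end{enumerate}
If $\M$ is of type III$_1$ and $\ffi(1)=\psi(1)\in(0,\infty]$, they
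hold with $r=0$.
\end{thm}
\begin{proof}
Theorem~\ref{main} gives the equivalence of i) and ii). The last
statement is Propositions~\ref{finite} and~\ref{infinite}. For iii) we
use Connes' criterion \cite[VIII.3.17]{T}: we have $\psi\leq C^2\ffi$
if and only if $[D\psi:D\ffi]_t$ has a bounded $\sigma$-weakly
continuous extension to the strip
$-1/2\leq\operatorname{Im}z\leq0$, analytic in the interior, whose
norm at $-i/2$ is at most $C$.

Assume i). If the core is not a factor, each of the three
perturbations in Proposition~\ref{centre} is by an element $k$ of the
centralizer of the weight $\omega$ being perturbed. Then
$\omega^k=\omega(e^k\,\cdot\,)$ lies between $e^{-\|k\|}\omega$ and
$e^{\|k\|}\omega$ by \cite{PT}, and iii) follows. If the core is a
factor, then $d(H_\ffi+s,H_\psi)=0$ for some $|s|\leq r$. Take $u$
from Lemma~\ref{smooth}. We have
$[D\psi_u:D(e^s\ffi)]_t=u^*\sigma_t(u)$. The criterion, applied to
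this cocycle and to its adjoint, gives
\[
(1+\eps)^{-2}e^s\ffi\leq\psi_u\leq(1+\eps)^2e^s\ffi .
\]

Assume iii) and put $c_t=[D\psi_u:D\ffi]_t$. By the criterion and
Morera's theorem, $c$ extends analytically to
$|\operatorname{Im}z|<1/2$. The three lines theorem gives
$\|c_{is}\|\leq e^{r'|s|}$ for $|s|<1/2$. Near $0$ we have
$c_z=1+izk+O(z^2)$ for a selfadjoint $k\in\M$. Then $\psi_u=\ffi^k$,
and letting $s\to0$ from both sides we get $\|k\|\leq r'$.
\end{proof}

For finite weights, condition i) can be read off from the invariant of
Haagerup and St\o rmer \cite{HS}. This is the functional
$\widehat\ffi(y)=\tau(y\,1_{(0,\infty)}(H_\ffi))$ on the centre of the
core, where $\tau$ is the canonical trace.

\begin{cor}
If $\ffi$ and $\psi$ are finite, the conditions of Theorem~\ref{RN}
are equivalent to
\[
\widehat{e^{-r}\ffi}\leq\widehat\psi\leq\widehat{e^r\ffi}.
\]
On a factor of type III$_\lambda$ with $0<\lambda\leq1$, they hold
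with $r=-\log\lambda$ for any two faithful normal states.
\end{cor}
\begin{proof}
Fix a central element $y\geq0$ and put
\[
F_\ffi(s)=\tau(y\,1_{(s,\infty)}(H_\ffi))
=\widehat{e^{-s}\ffi}(y)=e^{-s}\,\widehat\ffi(\theta_{-s}(y)).
\]
This function is finite, continuous and decreasing. The stated
inequalities mean that $F_\ffi(s+r)\leq F_\psi(s)\leq F_\ffi(s-r)$ for
all $s$ and $y$. They follow from i) by taking $I=[s,n]$ and letting
$n\to\infty$. Conversely they give
$F_\ffi(s)-F_\ffi(t)\leq F_\psi(s-r)-F_\psi(t+r)$ for $s\leq t$, and
the symmetric inequality. These are the comparisons in i).

Let $0<\lambda<1$ and $r=-\log\lambda$. On the centre, $\theta$ is
ergodic with period $r$. So $\int_s^{s+r}e^tF_\ffi(t)\,dt$ is the same
for all states $\ffi$. Monotonicity then gives
$F_\psi(s+r)\leq F_\ffi(s)$, and symmetrically. The case $\lambda=1$
is part of Theorem~\ref{RN}.
\end{proof}

We end with two examples, which show that neither the unitary $u$ nor
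the passage from $r$ to $r'$ can be left out.

First take the example of \cite{V}. Let $P$ and $Q$ be the position
and momentum operators on $L^2(\R)$. The weights on $B(L^2(\R))$ with
densities $e^P$ and $e^{P+Q}$ have commuting modular groups. Their
cocycle is a scalar function times $e^{itQ}$, so it is not norm
continuous, and neither weight is a bounded perturbation of the other.
Still their distance is $0$, because $P+Q$ is unitarily equivalent
to $P$.

Next let $\M$ be the Araki-Woods factor of type III$_1$, let $\ffi$ be
its defining product state, and let $\psi$ be a faithful normal state
with trivial centralizer. Such states exist on every III$_1$ factor
with separable predual \cite{MV}. No $\psi_u$ equals $\ffi$, since the
centralizer of $\ffi$ is nontrivial. Nor can the modular group of
$\psi_u$ commute with that of $\ffi$. Indeed, the invariance factor of
\cite{V} would be $1$ because both are states, and the Radon-Nikodym
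derivative would be affiliated with the centralizer of $\psi_u$, hence
scalar. Yet Theorem~\ref{RN} gives $\psi_u=\ffi^k$ with $\|k\|$ as
small as we like.

\begin{thebibliography}{99}

\bibitem{Pre}
\emph{Approximate unitary equivalence of normal states}, preprint,
arXiv:2612.30990, 2026.

\bibitem{A}
H.~Araki, \emph{Relative Hamiltonian for faithful normal states of a
von Neumann algebra}, Publ. RIMS Kyoto Univ. \textbf{9} (1973),
165--209.

\bibitem{AD}
E.~A. Azoff and C.~Davis, \emph{On distances between unitary orbits of
self-adjoint operators}, Acta Sci. Math. (Szeged) \textbf{47} (1984),
419--439.

\bibitem{BR}
O.~Bratteli and D.~W. Robinson, \emph{Operator algebras and quantum
statistical mechanics 1}, second edition, Springer, 1987.

\bibitem{CS}
A.~Connes and E.~St\o rmer, \emph{Homogeneity of the state space of
factors of type III$_1$}, J. Funct. Anal. \textbf{28} (1978),
187--196.

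\bibitem{CT}
A.~Connes and M.~Takesaki, \emph{The flow of weights on factors of
type III}, T\^ohoku Math. J. \textbf{29} (1977), 473--575.

\bibitem{EH}
C.~J. Earle and R.~S. Hamilton, \emph{A fixed point theorem for
holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{16} (1970),
61--65.

\bibitem{HS}
U.~Haagerup and E.~St\o rmer, \emph{Equivalence of normal states on
von Neumann algebras and the flow of weights}, Adv. Math. \textbf{83}
(1990), 180--262.

\bibitem{HN}
F.~Hiai and Y.~Nakamura, \emph{Distance between unitary orbits in von
Neumann algebras}, Pacific J. Math. \textbf{138} (1989), 259--294.

\bibitem{KS}
S.~Kotani and B.~Simon, \emph{Stochastic Schr\"odinger operators and
Jacobi matrices on the strip}, Comm. Math. Phys. \textbf{119} (1988),
403--429.

\bibitem{L}
R.~M. Loynes, \emph{The stability of a queue with non-independent
inter-arrival and service times}, Proc. Cambridge Philos. Soc.
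\textbf{58} (1962), 497--520.

\bibitem{MV}
A.~Marrakchi and S.~Vaes, \emph{Ergodic states on type III$_1$ factors
and ergodic actions}, J. Reine Angew. Math. \textbf{809} (2024),
247--260.

\bibitem{PT}
G.~K. Pedersen and M.~Takesaki, \emph{The Radon-Nikodym theorem for
von Neumann algebras}, Acta Math. \textbf{130} (1973), 53--87.

\bibitem{SF}
B.~Sz.-Nagy and C.~Foias, \emph{Harmonic analysis of operators on
Hilbert space}, North-Holland, 1970.

\bibitem{T}
M.~Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Te}
M.~Terp, \emph{$L^p$ spaces associated with von Neumann algebras},
notes, University of Copenhagen, 1981.

\bibitem{V}
S.~Vaes, \emph{A Radon-Nikodym theorem for von Neumann algebras},
J. Operator Theory \textbf{46} (2001), 477--489.

\end{thebibliography}
\end{document}
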